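\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Sigma functions of complex genus]{Parametric Korteweg--de Vries hierarchy and~sigma functions of complex genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct a sigma function $\sigma_\nu(t,\lambda)$ of complex genus $\nu$, with infinitely many variables $t=(t_1,t_3,\dots)$ and infinitely many free parameters $\lambda=(\lambda_4,\lambda_6,\dots)$. It is an explicit sum over partitions whose coefficients are rational in $\nu$, with poles only at half-integers. The Klein hyperelliptic sigma functions of all genera are its specialisations. We prove that $u=-2\partial_1^2\ln\sigma_\nu$ is a formal solution of the parametric Korteweg--de Vries hierarchy for all $\nu\notin\mathbb Z+\frac12$ and all values of the parameters. For the Klein functions this is a theorem of E.~Yu.~Bunkova and V.~M.~Buchstaber.

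The solutions obtained are exactly those with initial value $\nu(\nu+1)t_1^{-2}$ plus an even series without constant term. This series converges if and only if $|\lambda_{2k}|\leqslant C^k(k!)^2$ for some $C$. If $\nu$ is an integer and $\sum\lambda_{2k}\xi^k$ converges near zero, then $\sigma_\nu$ is entire in every finite set of the variables $t$. We also prove the Burchnall--Chaundy relation for $\sigma_{\nu-1},\sigma_\nu,\sigma_{\nu+1}$ and find all $\lambda$ for which $\sigma_\nu$ is regular at a half-integer genus.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $u$ depend on the variables $t=(t_1,t_3,t_5,\dots)$. We write $\partial_j=\partial/\partial t_j$ and $u'=\partial_1u$. Let $L=\partial_1^2-u$, let $A_{2k+1}$ be the differential part of $L^{k+1/2}$, and set $r_{2k+3}[u]=[L,A_{2k+1}]$. Thus $r_3[u]=u'$ and $r_5[u]=\frac14(u'''-6uu')$. Bunkova and Buchstaber \cite{BB22} introduced the \emph{parametric Korteweg--de Vries hierarchy}
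\begin{equation}\label{KdV}
\partial_{2k+1}u=r_{2k+3}[u]+\sum_{j=0}^{k-2}a_{2k-2j}\,r_{2j+3}[u],\qquad k\in\mathbb N,
\end{equation}
where $a_4,a_6,\dots$ are constants. Throughout, these constants are tied to a second sequence $\lambda=(\lambda_4,\lambda_6,\dots)$ by
\begin{equation}\label{aL}
a(\xi)=\sum_{k\geqslant0}a_{2k}\xi^k,\qquad \Lambda(\xi)=\sum_{k\geqslant0}\lambda_{2k}\xi^k=a(\xi)^2,
\end{equation}
where $a_0=\lambda_0=1$ and $a_2=\lambda_2=0$.

The main theorem of \cite{BB22} concerns the case when $\Lambda$ is a polynomial of degree at most $2g+1$. It states that $u=-2\partial_1^2\ln\sigma$ solves \eqref{KdV}, where $\sigma$ is the Klein sigma function of the genus $g$ curve $y^2=x^{2g+1}\Lambda(1/x)$. So the hierarchy has infinitely many free parameters, while each sigma function accounts for only $2g$ of them.

It is also shown in \cite{BB22} that the polynomial relations between the derivatives of $\ln\sigma$ are compatible with the growth of $g$, although the bundles of Jacobians are not. The resulting infinite-dimensional polynomial systems and relations are studied further in \cite{BB24}, \cite{BB26} and \cite{Bu26}. Other extensions of the theory replace the curve by a more general curve of finite genus; see \cite{Nak} and \cite{Zh}.

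In this paper we remove both the integrality of the genus and the restriction on the parameters. In \S\ref{S3} we define a series $\sigma_\nu(t,\lambda)$ for every $\nu\in\mathbb C\setminus(\mathbb Z+\frac12)$ and every sequence $\lambda$. On the $t_1$-axis it takes the form
\begin{equation}\label{axis}
\sigma_\nu(t_1,0,0,\dots;\lambda)=t_1^{\nu(\nu+1)/2}\sum_{\beta}
\frac{\det\bigl(a_{2(\beta_i-i+j)}\bigr)\;t_1^{2|\beta|}}{\prod_{\square\in\beta}2h(\square)\,\bigl(2c(\square)-2\nu-1\bigr)},
\end{equation}
where $\beta$ runs over all partitions, and $h(\square)$ and $c(\square)$ are the hook length and the content of a box. Theorem~\ref{tKlein} shows that for $\nu=g$ and $\deg\Lambda\leqslant2g+1$ the series $\sigma_\nu$ is the Klein sigma function. In particular, the suitably normalised Taylor coefficients of the Klein functions are rational functions of the genus.

Our main result is Theorem~\ref{tmain}: the function $u=-2\partial_1^2\ln\sigma_\nu$ solves \eqref{KdV} for all such $\nu$ and all parameters $a$. Theorem~\ref{tinit} identifies these solutions by their initial values. For non-integer $\nu$ none of them is finite-gap (Corollary~\ref{cgap}). Theorem~\ref{thalf} settles the remaining, half-integer, values of $\nu$. In \S\ref{S6} we find the exact growth condition on $\lambda$ under which the initial value is analytic, and we obtain entire sigma functions with infinitely many parameters. For non-integer $\nu$ the series $\sigma_\nu$ is treated as formal in $t_3,t_5,\dots$; we make no claim about convergence in these variables.

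The construction rests on two known results. The first is Nakayashiki's expression \cite{Nak} of the sigma function through a tau function; related expansions for a fixed curve are given in \cite{HE} and \cite{On}. The second is the theorem of Kerov and Olshanski \cite{KO} on the characters of symmetric groups.

Several special cases of the objects below are also known. For $\lambda=0$ the Klein functions reduce to Adler--Moser polynomials (see \cite{AM} and \cite{BB21}), and Alexandrov \cite{Al} showed that these are special cases of the generalised Br\'ezin--Gross--Witten tau function, which has a continuous parameter. For integer $\nu$ our solutions come from explicit points of the Sato Grassmannian, so their existence falls within the theory of \cite{SW}. The sum in \eqref{axis} is known as the character expansion of the Br\'ezin--Gross--Witten integral \cite{MMS}. To our knowledge, its relation to sigma functions and the continuation in the genus for $\lambda\ne0$ are new.

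In \S\ref{S2} we collect the results on Klein functions that we use. In \S\ref{S4} we compute $\sigma_\nu$ for integer $\nu$ by means of Wronskians. In \S\ref{S5} we use the rational dependence on $\nu$ to pass from large integer genus to complex genus.

\section{Hyperelliptic sigma functions}\label{S2}

In this section $g\in\mathbb N$ and $\lambda_{2k}=0$ for $k>2g+1$. Suppose that the curve $y^2=x^{2g+1}\Lambda(1/x)$ is non-singular. Set
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=\sum_{i\geqslant0}(\xi\eta)^i\bigl(\lambda_{4i}(\xi+\eta)+2\lambda_{4i+2}\,\xi\eta\bigr).
\end{equation}
The Klein function $\sigma(t_1,\dots,t_{2g-1};\lambda)$ is the sigma function associated with the holomorphic differentials and the bidifferential
\begin{equation}\label{diff}
du_{2i-1}=-\frac{x^{g-i}dx}{2y},\qquad
\omega=\frac{2y_1y_2+(x_1x_2)^{g+1}\Phi(1/x_1,1/x_2)}{4y_1y_2(x_1-x_2)^2}\,dx_1dx_2,
\end{equation}
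where $i=1,\dots,g$; see \cite{BEL}. Its Taylor coefficients are polynomials in $\lambda$. We put $\wp_{k_1,\dots,k_n}=-\partial_{k_1}\cdots\partial_{k_n}\ln\sigma$ for $n\geqslant2$, and regard $\sigma$ as independent of $t_j$ for $j>2g-1$.

The \emph{Buchstaber--Shorina operators} \cite{BS} attached to $\sigma$ are
\begin{equation}\label{BS}
B_{2k+1}=\partial_{2k-1}\partial_1^2-(\wp_{1,1}\partial_{2k-1}+\partial_{2k-1}\wp_{1,1})-\tfrac12(\wp_{1,2k-1}\partial_1+\partial_1\wp_{1,2k-1})-\partial_{2k+1}.
\end{equation}

\begin{thm}[Theorem 8.11, Lemmas 5.1, 5.3 and Corollary 5.2 in \cite{BB22}]\label{tBB}
The function $u=2\wp_{1,1}$ solves \eqref{KdV}. The operators $L$ and $B_{2k+1}$, $k<g$, commute. The series $\mathbf b=\sum_{k\geqslant1}\wp_{1,2k-1}\xi^k$ satisfies
\begin{equation}\label{mx}
4\xi^{-1}\Lambda(\xi)=(\mathbf b')^2+2\mathbf b''(1-\mathbf b)+4(\xi^{-1}+2\wp_{1,1})(1-\mathbf b)^2 .
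\end{equation}
\end{thm}

Next we recall one of the heat equations of Buchstaber and Leykin \cite{BL}. Let
\begin{align*}
Q_2(\nu)={}&\sum_{s\geqslant2}\Bigl(2(s+1)\lambda_{2s+2}-\frac{4(2\nu-s+2)}{2\nu+1}\lambda_4\lambda_{2s-2}\Bigr)\frac{\partial}{\partial\lambda_{2s}}-\frac12\partial_1^2\\
&-\sum_{s\geqslant1}\Bigl((2s-1)t_{2s-1}\partial_{2s+1}-\frac{4(\nu-s)}{2\nu+1}\lambda_4t_{2s+1}\partial_{2s-1}\Bigr)\\
&-\sum_{s\geqslant1}\Bigl(\frac{2s-1}2\lambda_{4s}-\frac{2(\nu-s+1)}{2\nu+1}\lambda_4\lambda_{4s-4}\Bigr)t_{2s-1}^2 .
\end{align*}

\begin{thm}[see \cite{BL} and Theorem 3.1 in \cite{BB20}]\label{theat}
Omit from $Q_2(g)$ all terms that contain $t_j$ with $j>2g-1$, $\lambda_j$ with $j>4g+2$, or derivatives in these variables. The resulting operator annihilates $\sigma$.
\end{thm}

Define polynomials $S_l(T)$ by $\exp\sum_{j\geqslant1}T_jz^j=\sum_lS_l(T)z^l$. For a partition $Y$, let $s_Y(T)=\det(S_{Y_i-i+j})$ be the Schur function. Take the local parameter $z$ at infinity with $x=z^{-2}$ and $y=z^{-2g-1}a(z^2)$, and write
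\begin{gather*}
du_{2i-1}=\sum_{j\geqslant1}U_{i,j}z^{j-1}dz,\qquad
\frac12\ln\Bigl(z^{2-2g}\frac{du_{2g-1}}{dz}\Bigr)=\sum_{j\geqslant1}\frac{\varepsilon_j}{j}z^j,\\
\omega=\Bigl(\frac1{(z_1-z_2)^2}+\sum_{i,j\geqslant1}\omega_{i,j}z_1^{i-1}z_2^{j-1}\Bigr)dz_1dz_2 .
\end{gather*}
Let $\varphi_1,\varphi_2,\dots$ be the monomials $x^i$ and $x^iy$, $i\geqslant0$, arranged by increasing order of the pole at infinity. Write $z^{g-1}\varphi_j=\sum_i\varphi_{i,j}z^i$. The Pl\"ucker coordinate $\pi_Y=\det(\varphi_{Y_i-i,\,j})_{i,j=1}^N$ does not depend on $N$, provided that $N\geqslant g$ and $Y$ has at most $N$ parts.

\begin{thm}[Theorem 8 in the arXiv version of \cite{Nak}]\label{tNak}
With $\sigma$ normalised by a constant factor, we have
\[
\sum_Y\pi_Y\,s_Y(T)=\exp\Bigl(-\sum_j\varepsilon_jT_j+\frac12\sum_{i,j}\omega_{i,j}T_iT_j\Bigr)\,\sigma(UT;\lambda).
\]
\end{thm}

\section{Definition of the sigma function of complex genus}\label{S3}

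From now on $\lambda$ is an arbitrary infinite sequence, and $T_j=0$ for even $j$. We set
\[
\mu=\nu+\tfrac12,\qquad w=\tfrac12\nu(\nu+1).
\]
The content of the box in row $i$ and column $j$ of a partition is $j-i$. We write $H(\beta)$ for the product of the hook lengths of $\beta$. The standard facts about Schur functions used below can be found in Chapter~I of \cite{Mac}.

For a partition $Y$ and $k\geqslant1$, put
\[
P_k(Y)=\sum_{i\geqslant1}\Bigl(\bigl(Y_i-i+\tfrac12\bigr)^k-\bigl(-i+\tfrac12\bigr)^k\Bigr).
\]
Let $m=(m_3,m_5,\dots)$ be a finitely supported sequence of non-negative integers. We use the notation $\|m\|=\sum jm_j$ and $T^m/m!=\prod T_j^{m_j}/m_j!$. Let $\chi^Y_m$ be the value of the irreducible character $\chi^Y$ on a permutation with $m_j$ cycles of length $j$ and all other points fixed.

\begin{thm}[\cite{KO}; see also \S4 in \cite{IO}]\label{tKO}
There is a unique polynomial $\Ch_m\in\mathbb Q[P_1,P_2,\dots]$ such that, for every partition $Y$ of every $n$, its value at $P_k=P_k(Y)$ is
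\[
\Ch_m(Y)=n(n-1)\cdots(n-\|m\|+1)\,\chi^Y_m/\dim\chi^Y .
\]
For $n<\|m\|$ the right-hand side is understood to be zero.
\end{thm}

For example, $\Ch_0=1$, and a single $3$-cycle gives $P_3-\frac32P_1^2+\frac54P_1$. In this notation the Frobenius character formula reads
\begin{equation}\label{Frob}
s_Y(T)=s_Y(1,0,0,\dots)\sum_m\Ch_m(Y)\,T_1^{|Y|-\|m\|}\,\frac{T^m}{m!}.
\end{equation}

For a partition $\beta$ we define polynomials $P_k(\nu,\beta)\in\mathbb Q[\nu]$ by
\begin{equation}\label{Pk}
\sum_{k\geqslant1}P_k(\nu,\beta)\frac{z^k}{k!}=\frac{\cosh\mu z-\cosh(z/2)}{\sinh z}+2\sinh z\sum_{\square\in\beta}e^{(2c(\square)-\mu)z}.
\end{equation}
In particular, $P_1(\nu,\beta)=w+2|\beta|$. Let $\Ch_m(\nu,\beta)$ be the value of $\Ch_m$ at $P_k=P_k(\nu,\beta)$. Set
\[
s_\beta[a]=\det\bigl(a_{2(\beta_i-i+j)}\bigr),\qquad
D_\beta(\nu)=4^{|\beta|}H(\beta)\prod_{\square\in\beta}(c(\square)-\mu),
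\]
where $a_{2k}=0$ for $k<0$, and
\begin{equation}\label{tau}
\tau_{\nu,\beta}(T)=\frac1{D_\beta(\nu)}\sum_m\Ch_m(\nu,\beta)\,T_1^{w+2|\beta|-\|m\|}\,\frac{T^m}{m!},
\qquad
\tau_\nu(T,a)=\sum_\beta s_\beta[a]\,\tau_{\nu,\beta}(T).
\end{equation}

We also need a quadratic form. The series $\Phi$ from \eqref{Phi} is symmetric, and $\Phi(\xi,\xi)=2\xi\Lambda(\xi)$. Hence
\begin{equation}\label{kappa}
\kappa(\xi,\eta)=\frac{\Phi(\xi,\eta)-(\xi+\eta)a(\xi)a(\eta)}{(\xi-\eta)^2}=\sum_{i,j\geqslant0}\kappa_{2i+1,2j+1}\,\xi^i\eta^j
\end{equation}
is a power series. With the grading $\wt\lambda_{k}=k$, $\wt t_k=-k$, the coefficient $\kappa_{i,j}$ is a polynomial in $\lambda$ of weight $i+j$. In particular, $\kappa_{1,1}=0$.

\begin{dfn}\label{dsigma}
The \emph{sigma function of genus $\nu$} is the series
\begin{equation}\label{sigma}
\sigma_\nu(t,\lambda)=\exp\Bigl(-\frac12\sum_{i,j}\kappa_{i,j}t_it_j\Bigr)\,\tau_\nu(T,a),
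\qquad
T_{2j+1}=\sum_{k\geqslant j}a_{2k-2j}\,t_{2k+1},
\end{equation}
where the powers of $T_1=t_1+a_4t_5+a_6t_7+\cdots$ are expanded by the binomial formula in negative powers of $t_1$.
\end{dfn}

Let $\mathcal K\subset\mathbb Q(\nu)$ be the ring of rational functions whose finite poles lie in $\mathbb Z+\frac12$. Let $\mathcal R$ be the ring of all formal sums of monomials in $t_3,t_5,\dots,\lambda_4,\lambda_6,\dots$ with coefficients in $\mathcal K[t_1,t_1^{-1}]$. Since $\wt s_\beta[a]=2|\beta|$, only finitely many terms of \eqref{tau} contribute to a given monomial. Thus $t_1^{-w}\sigma_\nu$ is an element of $\mathcal R$ of weight zero with constant term $1$. For $n\geqslant2$ the series
\[
\wp_{k_1,\dots,k_n}=-\partial_{k_1}\cdots\partial_{k_n}\ln\sigma_\nu
\]
also lie in $\mathcal R$. By homogeneity, we may substitute any complex numbers for $\lambda$ and any $\nu\notin\mathbb Z+\frac12$. This gives elements of $\mathbb C((t_1))[[t_3,t_5,\dots]]$.

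\begin{ex}
Setting $t_3=t_5=\dots=0$ in \eqref{sigma}, we obtain \eqref{axis}. The first terms of the sum in \eqref{axis} are
\[
1+\frac{\lambda_4t_1^4}{4(2\nu-1)(2\nu+1)(2\nu+3)}-\frac{\lambda_6t_1^6}{2(2\nu-3)(2\nu-1)(2\nu+1)(2\nu+3)(2\nu+5)}+\cdots.
\]
For $\nu=1$, $g_2=-4\lambda_4$ and $g_3=-4\lambda_6$, this gives the expansion $t_1-\frac{g_2}{240}t_1^5-\frac{g_3}{840}t_1^7+\cdots$ of the Weierstrass sigma function.
\end{ex}

\section{Sigma functions of integer genus}\label{S4}

We denote by $\Wr$ the Wronskian with respect to $T_1$. Since $\partial S_l/\partial T_1=S_{l-1}$, for distinct $l_1,\dots,l_N\geqslant0$ we have
\begin{equation}\label{JT}
\Wr(S_{l_1},\dots,S_{l_N})=\pm s_Y,\qquad
\Wr(S_{l_1},\dots,S_{l_N})\big|_{T=(1,0,\dots)}=\frac{\prod_{i<j}(l_j-l_i)}{\prod_jl_j!},
\end{equation}
where $Y$ is determined by $\{Y_i+N-i\}_{i=1}^N=\{l_1,\dots,l_N\}$.

\begin{lem}\label{lW}
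Let $\nu=g\in\mathbb Z$ and $M\geqslant\max(0,-g)$. For a partition $\beta$ with at most $M$ parts, put
\[
\Delta_\beta=\Wr\bigl(S_0,S_2,\dots,S_{2M+2g},\;S_{2\beta_M+1},S_{2\beta_{M-1}+3},\dots,S_{2\beta_1+2M-1}\bigr).
\]
Then $\Delta_\beta=\pm s_Y$, where $Y=Y(g,\beta)$ is a partition of $w+2|\beta|$ that does not depend on $M$. Moreover, $\Delta_\beta=C_{g,M}\,\tau_{g,\beta}$, where $C_{g,M}=\Delta_\varnothing(1,0,\dots)\ne0$.
\end{lem}

\begin{proof}
The $N=2M+g+1$ indices are distinct, so \eqref{JT} applies. We find
\[
\{Y_i-i+\tfrac12\}_{i\geqslant1}=\{\mu+1-2j\}_{j\geqslant1}\cup\{-\mu+1-2j+2\beta_j\}_{j\geqslant1}.
\]
Sum $e^{zX}$ over the elements $X$ of this set, for $z>0$. For $\beta=\varnothing$ the result is $\cosh\mu z/\sinh z$. Each box of content $c$ adds $e^{(2c-\mu+1)z}-e^{(2c-\mu-1)z}$. Also, $\sum_{i\geqslant1}e^{z(-i+1/2)}=\cosh(z/2)/\sinh z$. Comparing with \eqref{Pk}, we obtain $P_k(Y)=P_k(g,\beta)$ for all $k$. In particular, $|Y|=w+2|\beta|$.

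In view of \eqref{Frob}, it remains to show that $\Delta_\beta/\Delta_\varnothing$ equals $1/D_\beta(g)$ at $T=(1,0,\dots)$. We use the second formula in \eqref{JT}. The differences of the odd indices contribute
\[
\prod_{i<j\leqslant M}\frac{\beta_i-\beta_j+j-i}{j-i}=\prod_{\square\in\beta}\frac{M+c(\square)}{h(\square)} .
\]
To find the other factors, we add the boxes of $\beta$ one at a time. A box of content $c$ replaces the index $l=2M+2c-1$ by $l+2$. The factorials contribute $1/\bigl((2M+2c)(2M+2c+1)\bigr)$. The differences with the even indices contribute
\[
\prod_{i=0}^{M+g}\frac{l+2-2i}{l-2i}=\frac{2M+2c+1}{2c-2g-1}.
\]
Altogether each box gives $1/\bigl(2h\,(2c-2g-1)\bigr)$, as required.
\end{proof}

\begin{cor}\label{cW}
Let $f_j=\sum_{i\geqslant0}a_{2i}S_{2i+2j-1}$. For $g$ and $M$ as in Lemma \ref{lW},
\begin{equation}\label{Wf}
\Wr(S_0,S_2,\dots,S_{2M+2g},f_1,\dots,f_M)\equiv C_{g,M}\,\tau_g(T,a)
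\end{equation}
modulo terms of weight greater than $2M$ in $a$.
\end{cor}

\begin{proof}
By the Cauchy--Binet formula, the left-hand side is $\sum s_\beta[a]\Delta_\beta$, summed over the partitions with at most $M$ parts. All other partitions have $|\beta|>M$.
\end{proof}

\begin{thm}\label{tKlein}
Let $g\in\mathbb N$ and $\lambda_{2k}=0$ for $k>2g+1$. Then $\sigma_g(t,\lambda)$ is the Klein function $\sigma(t_1,\dots,t_{2g-1};\lambda)$, up to a non-zero constant factor. In particular, it does not depend on $t_j$ for $j>2g-1$.
\end{thm}

\begin{proof}
The coefficients on both sides are polynomials in $\lambda$, so we may assume that the curve is non-singular. We evaluate each ingredient of Theorem~\ref{tNak}, with $T_j=0$ for even $j$.

Take $N=2M+g+1$. The functions $\varphi_1,\dots,\varphi_N$ are $x^j$ for $0\leqslant j\leqslant M+g$ and $x^jy$ for $0\leqslant j<M$. By the Cauchy--Binet formula, the sum of $\pi_Ys_Y$ over the partitions with at most $N$ parts equals, up to sign, the Wronskian of the series $\sum_i\varphi_{i,j}S_{i+N}$, $1\leqslant j\leqslant N$. The monomial $x^j$ gives the series $S_{2M+2g-2j}$, and $x^jy$ gives $f_{M-j}$. So this Wronskian is \eqref{Wf} up to sign. Letting $M$ grow, we see that $\sum_Y\pi_Ys_Y$ is a non-zero constant multiple of $\tau_g(T,a)$.

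From \eqref{diff} we get $du_{2i-1}=z^{2i-2}dz/a(z^2)$. Hence $\varepsilon_j=0$ for odd $j$. Moreover, the substitution for $T$ in \eqref{sigma} gives $UT=(t_1,\dots,t_{2g-1})$.

Finally, put $\xi=z_1^2$ and $\eta=z_2^2$. Then
\[
\frac{\omega}{dz_1dz_2}=\frac1{(\xi-\eta)^2}\Bigl(2z_1z_2+\frac{\Phi(\xi,\eta)}{a(\xi)a(\eta)}\Bigr)=\frac1{(z_1-z_2)^2}+\frac{\kappa(\xi,\eta)}{a(\xi)a(\eta)} .
\]
The same substitution therefore gives $\sum\omega_{i,j}T_iT_j=\sum\kappa_{i,j}t_it_j$. Theorem~\ref{tNak} now turns into \eqref{sigma}.
\end{proof}

\begin{rem}\label{r0F1}
Transposing $\beta$ in \eqref{axis} gives
\[
\sigma_\nu(t_1,0,\dots)=t_1^{w}\sum_\beta\frac{s_\beta[1/a]\,(t_1^2/4)^{|\beta|}}{H(\beta)\prod_{\square\in\beta}(\mu+c(\square))}.
\]
Thus, on the $t_1$-axis, the Klein function of genus $g$ is a constant multiple of $t_1^{g(g+1)/2}\,{}_0F_1(g+\frac12;t_1^2X/4)$. Here ${}_0F_1$ is the hypergeometric series of a Hermitian matrix argument, in which $\operatorname{tr}X^k$ is replaced by half the sum of the $k$-th powers of the finite branch points.
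\end{rem}

The next result extends the recursion for Adler--Moser polynomials \cite{AM} to all $\lambda$ and $\nu$.

\begin{thm}\label{tBC}
The Burchnall--Chaundy relation
\[
\sigma_{\nu+1}'\,\sigma_{\nu-1}-\sigma_{\nu+1}\,\sigma_{\nu-1}'=(2\nu+1)\,\sigma_\nu^2
\]
holds, where the three functions are taken at the same $t$ and $\lambda$.
\end{thm}

\begin{proof}
The exponential factor and the change of variables in \eqref{sigma} do not depend on $\nu$, and $\partial_1=\partial/\partial T_1$. So it suffices to prove the relation for $\tau_\nu$.

Let $\nu=g\in\mathbb N$, and let $E$ be the list of functions in \eqref{Wf}. Put $\phi=f_{M+1}$ and $\psi=S_{2M+2g+2}$. Jacobi's identity states that
\[
\Wr\bigl(\Wr(E,\phi),\Wr(E,\psi)\bigr)=\Wr(E)\,\Wr(E,\phi,\psi).
\]
By Corollary~\ref{cW}, the Wronskians of $(E,\phi)$, $(E,\psi)$, $E$ and $(E,\phi,\psi)$ are non-zero constant multiples of $\tau_{g-1}$, $\tau_{g+1}$, $\tau_g$ and $\tau_g$, modulo weight greater than $2M$. The constant in the resulting relation is found by setting $a(\xi)=1$ and $T=(T_1,0,\dots)$; it equals $2g+1$. Since $M$ is arbitrary, the relation holds for $\nu=g$.

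After division by $T_1^{2w}$, the coefficients on both sides are rational in $\nu$. Hence the relation holds identically.
\end{proof}

\section{Parametric Korteweg--de Vries hierarchy for complex genus}\label{S5}

\begin{thm}\label{tmain}
Let $\nu\in\mathbb C\setminus(\mathbb Z+\frac12)$. Let $a_4,a_6,\dots$ be arbitrary complex numbers, and define $\lambda$ by \eqref{aL}. Then
\[
u=2\wp_{1,1}=-2\partial_1^2\ln\sigma_\nu(t,\lambda)
\]
is a solution of the parametric Korteweg--de Vries hierarchy \eqref{KdV}. The operator $L$ and the operators \eqref{BS}, for all $k\in\mathbb N$, commute. Relation \eqref{mx} holds, and $Q_2(\nu)\sigma_\nu=0$.
\end{thm}

\begin{proof}
Let $\spe_g$ be the homomorphism of $\mathcal R$ that sets $\nu=g$ and $\lambda_{2k}=0$ for $k>2g+1$. It commutes with all $\partial_j$. By Theorem~\ref{tKlein}, it takes each $\wp_{k_1,\dots,k_n}$ to the expansion of the Klein function of genus $g$ with the same indices.

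Suppose that $\Xi\in\mathcal R$ and $\spe_g\Xi=0$ for all large $g$. A given monomial in $t$ and $\lambda$ is unchanged by $\spe_g$ for large $g$. Its coefficient in $\Xi$ is thus a rational function of $\nu$ with infinitely many zeros. Hence $\Xi=0$.

Now take for $\Xi$ any of the following elements of $\mathcal R$: the difference of the two sides of an equation of \eqref{KdV}; a coefficient of a commutator of two of the operators $L,B_3,B_5,\dots$; or the coefficient of a power of $\xi$ in the difference of the two sides of \eqref{mx}. By Theorem~\ref{tBB}, $\spe_g\Xi=0$ for all large $g$. So $\Xi=0$, and we may substitute the given values of $\nu$ and $\lambda$.

Finally, the coefficient of a given monomial in $t_1^{-w}Q_2(\nu)\sigma_\nu$ involves finitely many terms of $Q_2(\nu)$ and finitely many coefficients of $\sigma_\nu$. For large $g$, all of them are retained in genus $g$. By Theorems~\ref{theat} and~\ref{tKlein}, this coefficient vanishes at $\nu=g$ for all large $g$, so it is zero.
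\end{proof}

The same argument shows that $\sigma_\nu$ is the only series in $t_1^w\mathcal R$ that specialises to the Klein functions normalised by the leading term $t_1^{g(g+1)/2}$.

We now describe which solutions have been obtained. Write the sum in \eqref{axis} as
\[
F(z)=1+\sum_{k\geqslant2}F_kz^k,\qquad z=t_1^2,\qquad F_k=\sum_{|\beta|=k}\frac{s_\beta[a]}{D_\beta(\nu)}.
\]
We denote by $(p|q)$ the hook partition $(p+1,1^q)$.

\begin{lem}\label{ld}
The difference $F_k-d_ka_{2k}$ is a polynomial in $a_4,\dots,a_{2k-2}$, where
\begin{equation}\label{dk}
d_k=\frac{(-1)^k\,(2k-2)!}{4^k\,k!\,(k-1)!}\;\prod_{|j|<k}\frac1{\mu+j}.
\end{equation}
\end{lem}

\begin{proof}
For $|\beta|=k$, the parameter $a_{2k}$ occurs in $s_\beta[a]$ only if $\beta$ is a hook $(p|q)$. It then occurs with coefficient $(-1)^q$. Since $H(p|q)=k\,p!\,q!$, we obtain
\[
d_k=\frac1{4^kk}\sum_{p+q=k-1}\frac{(-1)^q}{p!\,q!\,\prod_{c=-q}^p(c-\mu)}=\frac{(\nabla^{k-1}G_k)(-\mu)}{4^k\,k!},
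\]
where $G_k(x)=1/\bigl(x(x+1)\cdots(x+k-1)\bigr)$ and $\nabla G(x)=G(x)-G(x-1)$. The identity $\nabla G_k(x)=-kG_{k+1}(x-1)$, applied $k-1$ times, gives \eqref{dk}.
\end{proof}

\begin{thm}\label{tinit}
Let $\nu\notin\mathbb Z+\frac12$. For every formal series
\begin{equation}\label{u0}
u_0=\frac{\nu(\nu+1)}{t_1^2}+\sum_{k\geqslant2}v_{2k}\,t_1^{2k-2},\qquad v_{2k}\in\mathbb C,
\end{equation}
there is exactly one sequence $\lambda$ such that $2\wp_{1,1}(t_1,0,0,\dots)=u_0$. The correspondence between $v$ and $\lambda$ is polynomial in both directions. For this $\lambda$, the series $2\wp_{1,1}$ is the only solution of \eqref{KdV} in $\mathbb C((t_1))[[t_3,t_5,\dots]]$ with initial value $u_0$.
\end{thm}

\begin{proof}
We have $2\wp_{1,1}(t_1,0,\dots)=2wt_1^{-2}-2\partial_1^2\ln F(t_1^2)$. This series has the form \eqref{u0}. By Lemma~\ref{ld}, its coefficient $v_{2k}$ equals $-4k(2k-1)d_ka_{2k}$ plus a polynomial in $a_4,\dots,a_{2k-2}$. Since $d_k\ne0$, this triangular system has a unique solution $a$, which is polynomial in $v$. The passage between $a$ and $\lambda$ is also triangular.

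The last statement follows by induction on the total degree in $t_3,t_5,\dots$. Indeed, the $k$-th equation of \eqref{KdV} expresses the coefficient of any monomial divisible by $t_{2k+1}$ through coefficients of lower degree.
\end{proof}

The change of variables in \eqref{sigma} gives $\partial_{2k+1}=\sum_{j\leqslant k}a_{2k-2j}\,\partial/\partial T_{2j+1}$. It therefore transforms \eqref{KdV} into the hierarchy with zero parameters. So $-2\partial_1^2\ln\tau_\nu(T,a)$ solves the Cauchy problem with data \eqref{u0} for the canonical Korteweg--de Vries hierarchy as well.

\begin{cor}\label{cgap}
If $2\nu\notin\mathbb Z$, then for every $\lambda$ the series $r_3[u],r_5[u],\dots$, where $u=2\wp_{1,1}$, are linearly independent. Thus $u$ satisfies no higher stationary KdV equation.
\end{cor}

\begin{proof}
The Lenard recursion $r_{2k+3}=(\frac14\partial_1^2-\frac12u'\partial_1^{-1}-u)\,r_{2k+1}$ gives
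\[
r_{2k+3}\bigl[2wt_1^{-2}\bigr]=-4w\,t_1^{-2k-3}\prod_{j=1}^k\frac{2j+1}{2j}\bigl(j(j+1)-\nu(\nu+1)\bigr)\ne0.
\]
Hence $r_{2k+3}[u_0]$ has a pole of order exactly $2k+3$.
\end{proof}

It remains to consider half-integer genus. For a fixed numerical sequence $\lambda$, the coefficients of $t_1^{-w}\sigma_\nu$ are rational functions of $\nu$. We call $\sigma_\nu$ \emph{regular} at a point if none of them has a pole there.

\begin{thm}\label{thalf}
Let $n\geqslant0$ be an integer. The series $\sigma_\nu$ is regular at $\nu=n-\frac12$ if and only if $a(\xi)$ is a polynomial of degree at most $n$. It is regular at $\nu=-n-\frac12$ if and only if $1/a(\xi)$ is a polynomial of degree at most $n$. In these cases its value at that point gives a solution $u=2\wp_{1,1}$ of \eqref{KdV}.
\end{thm}

\begin{proof}
The polynomial $D_\beta$ vanishes at $\mu=n$ exactly when $\beta_1>n$. If $\deg a\leqslant n$, the first row of the determinant $s_\beta[a]$ is zero for every such $\beta$. So $\sigma_\nu$ is regular at $\mu=n$, and \eqref{KdV} holds there by continuity of each coefficient.

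Otherwise, let $k>n$ be the least index with $a_{2k}\ne0$. By Lemma~\ref{ld}, $F_k-d_ka_{2k}$ is the value of $F_k$ for the truncation of $a$ to degree $n$, so it is regular at $\mu=n$. By \eqref{dk}, $d_k$ has a pole there. Hence so does $F_k$.

For $\mu=-n$ we apply the same argument to the transposed partitions $\beta^{\mathsf t}$. Here we use $s_\beta[a]=(-1)^{|\beta|}s_{\beta^{\mathsf t}}[1/a]$, and the fact that $a_{2k}$ is minus the $k$-th coefficient of $1/a$ plus a polynomial in the preceding ones.
\end{proof}

\section{Convergence}\label{S6}

In this section $\nu\notin\mathbb Z+\frac12$ and $\lambda$ is a sequence of complex numbers.

\begin{thm}\label{tGev}
The series \eqref{u0} corresponding to $\lambda$ converges in a punctured neighbourhood of $t_1=0$ if and only if there is a constant $C$ such that $|\lambda_{2k}|\leqslant C^k(k!)^2$ for all $k$.
\end{thm}

\begin{proof}
The series $u_0$ converges near zero if and only if $F$ does. Put $\gamma_0=1$ and $\gamma_k=\sqrt k/(k!)^2$ for $k\geqslant1$. For $R>0$, define
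\[
\Bigl\|\sum f_k\xi^k\Bigr\|=\sum\gamma_k|f_k|R^k .
\]
This norm is submultiplicative, because $\gamma_{i+j}\leqslant\gamma_i\gamma_j$. The condition on $\lambda$ means that $\|\Lambda-1\|\to0$ as $R\to0$. Squaring, or expanding the square root, shows that this is equivalent to $\|a-1\|\to0$.

Below, all constants depend only on $\nu$, and $\asymp$ means that the ratio lies between two positive constants. We first prove that, for any $R$ and any $a$ with $x=\|a-1\|\leqslant\frac12$,
\begin{equation}\label{est}
\sum_k|F_k-d_ka_{2k}|\,R^k\leqslant C_2\,x^2 .
\end{equation}

Since $\mu\notin\mathbb Z$, we have
\[
\prod_{c=-q}^p|c-\mu|\asymp p!\,q!\,(p+1)^{-\operatorname{Re}\mu}(q+1)^{\operatorname{Re}\mu}.
\]
Together with \eqref{dk} and Stirling's formula, this gives $|d_k|\asymp\gamma_k$. Define $W(p,q)$ by
\[
\frac1{W(p,q)}=4^{p+q+1}\sqrt{(2p+1)(2q+1)}\;p!\,q!\prod_{c=-q}^p|c-\mu| .
\]
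It is the product of a function of $p$ and a function of $q$. For $p+q=k-1$,
\[
W(p,q)\asymp\frac{1}{4^{k}((k-1)!)^2}\binom{k-1}{p}^2(p+1)^{\operatorname{Re}\mu-1/2}(q+1)^{-\operatorname{Re}\mu-1/2}.
\]
If $p,q\geqslant(k-1)/4$, the product of the last two factors is $O(1/k)$. Also, $\sum_p\binom{k-1}p^2=O(4^k/\sqrt k)$, and the terms outside this range are exponentially smaller than $4^k$. Therefore
\begin{equation}\label{Wsum}
\sum_{p+q=k-1}W(p,q)\leqslant C_1\gamma_k .
\end{equation}

Let $\beta=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ in Frobenius notation. Giambelli's formula gives
\[
s_\beta[a]=\det\bigl(s_{(p_i|q_j)}[a]\bigr),\qquad
\frac1{H(\beta)}=\det\Bigl(\frac1{p_i+q_j+1}\Bigr)\prod_i\frac1{p_i!\,q_i!}.
\]
The entries $1/(p_i+q_j+1)$ are the scalar products of $y^{p_i}$ and $y^{q_j}$ in $L^2(0,1)$. So the last determinant is at most the product of the norms of these $2d$ functions. It follows that $|D_\beta(\nu)|^{-1}\leqslant\prod_iW(p_i,q_i)$. Expanding the first determinant and using the product form of $W$, we find that the partitions with a given $d$ satisfy
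\[
\sum_\beta\Bigl|\frac{s_\beta[a]}{D_\beta(\nu)}\Bigr|R^{|\beta|}\leqslant\frac{\Sigma^d}{d!},\qquad
\Sigma=\sum_{p,q\geqslant0}\bigl|s_{(p|q)}[a]\bigr|\,W(p,q)\,R^{p+q+1}.
\]
Write $1/a=\sum\bar a_{2j}\xi^j$, so that $\|1/a-1\|\leqslant2x$. For $k=p+q+1$,
\[
(-1)^qs_{(p|q)}[a]=a_{2k}+\sum_{j=1}^q\bar a_{2j}\,a_{2k-2j}.
\]
By \eqref{Wsum}, we have $\Sigma\leqslant C_1x(1+2x)$, and the hooks contribute at most $2C_1x^2$ to the left-hand side of \eqref{est}. The partitions with $d\geqslant2$ contribute at most $e^\Sigma-1-\Sigma$. This proves \eqref{est}.

If $\lambda$ satisfies the growth condition, choose $R$ with $x\leqslant\frac12$. Then $\sum|F_k|R^k<\infty$ by \eqref{est} and $|d_k|\asymp\gamma_k$.

Conversely, suppose that $F$ converges. Choose $c_0>0$ with $|d_k|\geqslant c_0\gamma_k$, and $\epsilon\in(0,\frac12]$ with $C_2\epsilon\leqslant c_0/2$. Then choose $R$ with $\sum_{k\geqslant2}|F_k|R^k\leqslant c_0\epsilon/2$. Let $x_n=\sum_{k=1}^n\gamma_k|a_{2k}|R^k$, so $x_1=0$, and suppose that $x_{n-1}\leqslant\epsilon$. For $k\leqslant n$, the difference $F_k-d_ka_{2k}$ does not change when $a$ is truncated to degree $n-1$. Applying \eqref{est} to this truncation, we obtain
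\[
c_0x_n\leqslant\sum_{k\geqslant2}|F_k|R^k+C_2x_{n-1}^2\leqslant c_0\epsilon .
\]
By induction, $\|a-1\|\leqslant\epsilon$, and the growth condition follows.
\end{proof}

\begin{thm}\label{tent}
Suppose that $\Lambda(\xi)$ has a positive radius of convergence.
\begin{itemize}
\item The coefficient of each monomial in $t_3,t_5,\dots$ in $\sigma_\nu$ is a power of $t_1$ times an entire function of $t_1$.
\item If $\nu\in\mathbb Z$, then for every $n$ the series $\sigma_\nu(t_1,\dots,t_{2n+1},0,0,\dots)$ is an entire function on $\mathbb C^{n+1}$. Hence $2\wp_{1,1}$ is a meromorphic solution of the first $n$ equations of \eqref{KdV}.
\end{itemize}
\end{thm}

\begin{proof}
The Cauchy identity gives
\[
\sum_Y|s_Y(T)|^2R^{2|Y|}=\exp\sum_jj|T_j|^2R^{2j}.
\]
The same identity holds with $s_\beta[a]$ on the left and the Taylor coefficients of $\ln a(\xi)$ on the right. As $\ln a(\xi)$ converges near zero, we get $|s_\beta[a]|\leqslant Cr^{-|\beta|}$ for some $C,r>0$.

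Let $\delta>0$ be the distance from $\mu$ to $\mathbb Z$. Since $H(\beta)\geqslant\sqrt{|\beta|!}$, we have $|D_\beta(\nu)|\geqslant(4\delta)^{|\beta|}\sqrt{|\beta|!}$. For fixed $m$, formula \eqref{Pk} shows that $\Ch_m(\nu,\beta)$ grows at most polynomially in $|\beta|$. There are at most $2^k$ partitions of $k$. Hence the coefficient of $T^m$ in $\tau_\nu$ is $T_1^{w-\|m\|}$ times an entire function. Each coefficient of $\sigma_\nu$ is a finite combination of derivatives of these, with coefficients polynomial in $t_1$. This proves the first statement.

Now let $\nu=g\in\mathbb Z$. By Lemma~\ref{lW}, $\tau_{g,\beta}=\pm K s_{Y(g,\beta)}$, where $K$ does not depend on $\beta$ and $|Y(g,\beta)|=w+2|\beta|$. If $t_j=0$ for $j>2n+1$, then $T_j=0$ for $j>2n+1$. The Cauchy identity gives
\[
\bigl|s_\beta[a]\,\tau_{g,\beta}(T)\bigr|\leqslant C|K|\,R^{-w}\,(rR^2)^{-|\beta|}\exp\Bigl(\frac12\sum_{j\leqslant2n+1}j|T_j|^2R^{2j}\Bigr).
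\]
For $rR^2>2$ the sum over $\beta$ converges uniformly on compact sets. The exponential factor in \eqref{sigma} is entire in $t_1,\dots,t_{2n+1}$, so $\sigma_g$ is entire. The last assertion follows from Theorem~\ref{tmain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Adler, J.~Moser, \emph{On a class of polynomials connected with the Korteweg--de Vries equation}, Comm. Math. Phys., 61 (1978), 1--30.

\bibitem{Al} A.~Alexandrov, \emph{Cut-and-join description of generalized Brezin--Gross--Witten model}, Adv. Theor. Math. Phys., 22 (2018); arXiv:1608.01627.

\bibitem{BB20} V.~M.~Buchstaber, E.~Yu.~Bunkova, \emph{Sigma functions and Lie algebras of Schr\"odinger operators}, Funct. Anal. Appl., 54:4 (2020); arXiv:2007.08966.

\bibitem{BB21} V.~M.~Buchstaber, E.~Yu.~Bunkova, \emph{Hyperelliptic sigma functions and Adler--Moser polynomials}, Funct. Anal. Appl., 55:3 (2021); arXiv:2106.10896.

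\bibitem{BB24} V.~M.~Buchstaber, E.~Yu.~Bunkova, \emph{Polynomial dynamical systems associated with the KdV hierarchy}, Part. Differ. Equ. in Appl. Math., 12 (2024), 100928.

\bibitem{BB26} V.~M.~Buchstaber, E.~Yu.~Bunkova, \emph{Polynomial isomorphism of the family of parametric Korteweg--de Vries hierarchies}, Theoret. and Math. Phys., 228:3 (2026), 1494--1512.

\bibitem{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii, D.~V.~Leikin, \emph{Kleinian functions, hyperelliptic Jacobians and applications}, Reviews in Mathematics and Math. Physics, 10:2 (1997), 3--120.

\bibitem{BL} V.~M.~Buchstaber, D.~V.~Leykin, \emph{Heat equations in a nonholonomic frame}, Funct. Anal. Appl., 38:2 (2004), 88--101.

\bibitem{BS} V.~M.~Buchstaber, S.~Yu.~Shorina, \emph{The $w$-function of the KdV hierarchy}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 41--66.

\bibitem{Bu26} E.~Yu.~Bunkova, \emph{Korteweg--de Vries relations in the field of hyperelliptic functions}, arXiv:2612.11174.

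\bibitem{BB22} E.~Yu.~Bunkova, V.~M.~Buchstaber, \emph{Parametric Korteweg--de Vries hierarchy and hyperelliptic sigma functions}, Funct. Anal. Appl., 56:3 (2022), 169--187; arXiv:2209.12286.

\bibitem{HE} J.~Harnad, V.~Z.~Enolski, \emph{Schur function expansions of KP $\tau$-functions associated to algebraic curves}, Russian Math. Surveys, 66:4 (2011), 767--807.

\bibitem{IO} V.~Ivanov, G.~Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, in: Symmetric Functions 2001, Kluwer, 2002, 93--151.

\bibitem{KO} S.~Kerov, G.~Olshanski, \emph{Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris S\'er. I, 319 (1994), 121--126.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MMS} A.~Mironov, A.~Morozov, G.~W.~Semenoff, \emph{Unitary matrix integrals in the framework of Generalized Kontsevich Model. I. Brezin--Gross--Witten model}, arXiv:hep-th/9404005.

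\bibitem{Nak} A.~Nakayashiki, \emph{Sigma function as a tau function}, Int. Math. Res. Not., 2010:3, 373--394; arXiv:0904.0846.

\bibitem{On} Y.~\^Onishi, \emph{Hurwitz integrality of power series expansion of the sigma function for a plane curve}, arXiv:1510.03002.

\bibitem{SW} G.~Segal, G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES, 61 (1985), 5--65.

\bibitem{Zh} Z.~Zhou, \emph{On algebro-geometric solutions to the Gelfand--Dickey hierarchy}, arXiv:2603.07636.

\end{thebibliography}

\end{document}
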